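\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}
\title{Complemented Ideals in Fourier Algebras of Solvable Linear Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rosenthal proved in 1966 that the hull of a complemented ideal in the Fourier algebra of a locally compact abelian group lies in the closed coset ring. The known extension to amenable groups requires a completely bounded projection. We remove that requirement for every locally compact group $G$ which, as an abstract group, is virtually solvable and linear, or more generally virtually solvable and equationally Noetherian. For such $G$, a closed ideal of $A(G)$ is weakly complemented if and only if it is the ideal of a set in the closed coset ring. It follows that a discrete linear group in characteristic zero is amenable if and only if every complemented ideal in its Fourier algebra is completely complemented. This answers, for these groups, questions of Brannan, Forrest and Zwarich.
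\end{abstract}

\maketitle

\section{Introduction}

Which closed ideals of the Fourier algebra $A(G)$ admit a Banach space complement? For $A(\mathbb Z)=L^1(\mathbb T)$ the answer is due to Rudin \cite{Rudin}. For a locally compact abelian group $G$, Rosenthal \cite{Rosenthal} showed that every complemented ideal has the form
\[
I(E)=\{u\in A(G)~|~u|_E=0\}
\]
with $E$ in the closed coset ring $\mathcal R_c(G)$. The converse already fails for $G=\mathbb R$ \cite{AM}. It becomes true if one asks only that $I(E)$ be \emph{weakly complemented}, that is, that its annihilator be complemented in the dual space \cite{Gilbert}.

Rosenthal's proof averages the projection over the dual group. For a nonabelian group the substitute is an average over an operator approximate diagonal, and this needs the projection to be completely bounded. Under that assumption the theorem was extended to amenable groups by Wood \cite{Wood} in the discrete case, and by Forrest, Kaniuth, Lau and Spronk \cite{FKLS} in general. For a projection that is merely bounded, the method stops at the virtually abelian groups: only for these is $A(G)$ amenable \cite{FR}, and only for these is every bounded map on $A(G)$ completely bounded \cite{FW}.

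Brannan, Forrest and Zwarich \cite{BFZ} showed that the distinction matters. If $G$ contains a discrete noncommutative free group, then Leinert sets give ideals $I(E)$ that are complemented but not completely complemented. They asked whether such ideals exist for every nonamenable group, whether they can exist for an amenable group, and whether complementation alone forces $E\in\mathcal R_c(G)$ when $G$ is amenable. As far as we know, the last implication has not been established for any group that is not virtually abelian, not even for the integer Heisenberg group or the $ax+b$ group.

We prove it for all virtually solvable linear groups. Linearity enters only through a chain condition on solution sets of equations, recalled in Section \ref{sec:EN}. We write $G_d$ for $G$ with the discrete topology.

\begin{theorem}\label{thmA}
Let $G$ be a locally compact group such that $G_d$ is virtually solvable and equationally Noetherian. For a closed ideal $I\subseteq A(G)$ the following are equivalent:
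\begin{itemize}
\item[i)] $I$ is weakly complemented;
\item[ii)] $I=I(E)$ for some $E\in\mathcal R_c(G)$;
\item[iii)] $I$ has a bounded approximate identity;
\item[iv)] $I$ is invariantly completely weakly complemented.
\end{itemize}
In particular, every complemented ideal has these properties. If $G$ is discrete, they are also equivalent to $I$ being complemented, and to $I$ being invariantly completely complemented.
\end{theorem}

The new implication is i) $\Rightarrow$ ii). The theorem applies, with any locally compact group topology, to
\begin{itemize}
\item all virtually solvable subgroups of $GL_n(\mathbf k)$, for any field $\mathbf k$. These include the $ax+b$ group, the real and $p$-adic Heisenberg groups, all simply connected solvable Lie groups, and all virtually polycyclic groups;
\item all abelian groups, finitely generated metabelian groups, and free solvable groups.
\end{itemize}
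Together with the Tits alternative and \cite{BFZ}, it settles all three questions for discrete linear groups in characteristic zero.

\begin{theorem}\label{thmB}
Let $G$ be a subgroup of $GL_n(\mathbf k)$, with the discrete topology. Suppose that $\mathbf k$ has characteristic zero or that $G$ is finitely generated. The following are equivalent:
\begin{itemize}
\item[i)] $G$ is amenable;
\item[ii)] the hull of every complemented ideal of $A(G)$ lies in the coset ring;
\item[iii)] every complemented ideal of $A(G)$ is completely complemented.
\end{itemize}
\end{theorem}

Our proof does not try to average the projection into a multiplier. We evaluate its matrix on words in independent generic elements of $G$. The chain condition allows us to identify variables in such words, and this isolates single matrix entries. In Section \ref{sec:kernels} we deduce that $1_E$ is weakly almost periodic, and that the matrix has a nonzero entry at an alternating word $z_1z_2^{-1}z_3\cdots z_\ell$. In Section \ref{sec:coset} we use that entry to find cosets, and remove them by induction on a Cantor--Bendixson rank.

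Several ingredients have precedents. The $\ell^2$-estimate for translates of a positive definite function in Lemma \ref{words} is the device behind the extension operators of \cite{BFZ}. Alternating sums are produced by polynomial approximation in the work of M\'ela \cite{Mela} and of Green and Sanders \cite{GS} on idempotent measures. Weak limits of translates are central to Host's proof of the idempotent theorem \cite{Host}. The use of ranks and stabilizers is modelled on Hrushovski and Pillay \cite{HP}, in the dynamical language of \cite{EN,Conant}, although no model theory is needed below.

\section{Preliminaries}

\subsection{The Fourier Algebra and the Coset Ring}

We refer to \cite{Eymard} for $A(G)$, $B(G)=C^*(G)^*$ and $VN(G)=A(G)^*$, and we use the terminology of \cite{BFZ}. A closed ideal $I$ is \emph{complemented} if it is the range of a bounded projection on $A(G)$. It is \emph{weakly complemented} if $I^\perp$ is the range of a bounded projection on $VN(G)$. We add \emph{completely} if the projection can be chosen completely bounded, and \emph{invariantly} if it can also be chosen to be an $A(G)$-module map. A complemented ideal is weakly complemented.

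The \emph{hull} of $I$ is its common zero set $E$. We have $\lambda(s)\in I^\perp$ for $s\in E$, and $I$ contains every $u\in A(G)$ whose support is compact and disjoint from $E$.

For a discrete group $G$, the \emph{coset ring} $\mathcal R(G)$ is the Boolean algebra generated by the cosets of subgroups. For locally compact $G$, the \emph{closed coset ring} $\mathcal R_c(G)$ consists of the closed sets in $\mathcal R(G_d)$. We shall use the following results.

\begin{theorem}[\cite{Host}]\label{Host}
A subset $E$ of a discrete group $G$ lies in $\mathcal R(G)$ if and only if $1_E\in B(G)$.
\end{theorem}

\begin{theorem}[{\cite[Section 2]{FKLS}}]\label{FKLS}
Let $G$ be an amenable locally compact group. Every $E\in\mathcal R_c(G)$ is a set of synthesis, that is, $I(E)$ is the only closed ideal with hull $E$. A closed ideal has a bounded approximate identity if and only if it equals $I(E)$ for some $E\in\mathcal R_c(G)$.
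\end{theorem}

Let $G$ be discrete. Closed balls of $B(G)$ are closed under pointwise limits. If $G$ is amenable, there is a net $(\phi_\alpha)$ of finitely supported functions with $\|\phi_\alpha\|_{A(G)}\le1$ and $\phi_\alpha\to1$ pointwise. Limits of bounded nets are always taken along a fixed cofinal ultrafilter.

A bounded function $\varphi$ on $G$ is \emph{weakly almost periodic} if its right translates form a relatively weakly compact subset of $\ell^\infty(G)$. By Grothendieck's criterion \cite{Groth}, this holds if and only if
\[
\lim_{a\to\mu_1}\lim_{b\to\mu_2}\varphi(ab)=\lim_{b\to\mu_2}\lim_{a\to\mu_1}\varphi(ab)
\]
for all ultrafilters $\mu_1,\mu_2$ on $G$. Every element of $B(G)$ is weakly almost periodic.

\subsection{Equationally Noetherian Groups and Generic Means}\label{sec:EN}

Let $G$ be an abstract group. The \emph{Zariski topology} on $G^r$ is the coarsest topology in which $\{g~|~v(g)=e\}$ is closed for every word $v$ in $r$ variables \emph{and constants from $G$}. Maps given by such words are continuous. In particular, translations and inversion are homeomorphisms of $G$, and the closure $\overline S$ of a subgroup $S$ is a subgroup.

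We call $G$ \emph{equationally Noetherian} if the closed subsets of each $G^r$ satisfy the descending chain condition. This property passes to subgroups. Linear groups have it by Hilbert's basis theorem, and so do abelian groups, finitely generated metabelian groups and free solvable groups; see \cite{BMR} and the references in \cite{MR}.

A \emph{mean} on $G$ is a finitely additive probability measure defined on all subsets. We regard ultrafilters as $\{0,1\}$-valued means. A mean $\mu$ is \emph{generic} on a Zariski closed set $V$ if $\mu(V)=1$ and every proper Zariski closed subset of $V$ is null. Given means $\mu_1,\dots,\mu_r$, we equip $G^r$ with the iterated mean
\[
\varphi\mapsto\int d\mu_1(g_1)\cdots\int d\mu_r(g_r)\,\varphi(g_1,\dots,g_r),
\]
in which the last variable is integrated first. The order matters. An iterated mean of ultrafilters is an ultrafilter.

\begin{lemma}\label{generic}
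Let $G$ be equationally Noetherian, with its Zariski topology.
\begin{itemize}
\item[i)] Every ultrafilter on $G$ is generic on some closed set.
\item[ii)] If $\mu_t$ is generic on $V_t$ for $1\le t\le r$, then every closed subset of $G^r$ of positive measure contains $V_1\times\dots\times V_r$.
\item[iii)] Let $m$ be a left invariant mean on a subgroup $S$. If every finite index subgroup of $S$ is dense in $\overline S$, then $m$ is generic on $\overline S$.
\end{itemize}
\end{lemma}

\begin{proof}
i) Take a minimal closed member of the ultrafilter.

ii) Let $Z$ be a closed set that does not contain the product. The set of $g_1$ with $\{g_1\}\times V_2\times\dots\times V_r\subseteq Z$ is closed and does not contain $V_1$, so it is null. For every other $g_1$ the section of $Z$ is null, by induction on $r$.

iii) Every closed set of positive measure contains a minimal one. Let $Z\subseteq\overline S$ be minimal. Its translates $sZ$, $s\in S$, are minimal and have the same measure, and distinct ones meet in null sets. So there are finitely many of them, and a finite index subgroup of $S$ preserves $Z$. For $z\in Z$ the closed set $Zz^{-1}$ contains this subgroup, hence contains $\overline S$. Thus $Z=\overline S$.
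\end{proof}

\section{Bounded Kernels and Alternating Words}\label{sec:kernels}

\subsection{From Projections to Kernels}

\begin{definition}
Let $G$ be a discrete group. A function $\kappa:G\times G\to\mathbb C$ is a \textbf{bounded kernel}, with bound $K$, if
\begin{equation}\label{bound}
\Big|\sum_{s,t,t'}a(s)\xi(t)\overline{\eta(t')}\,\kappa(s,t't^{-1})\Big|\le K\|a\|_{C^*(G)}\|\xi\|_2\|\eta\|_2
\end{equation}
for all finitely supported $a,\xi,\eta$. A set $E\subseteq G$ \textbf{splits} if there is a bounded kernel such that
\[
\kappa(s,t)=\delta_{s,t}\quad\text{for }s\in E,\qquad\qquad\kappa(s,t)=0\quad\text{for }t\notin E.
\]
\end{definition}

For such a kernel, $\kappa(s,s)=1_E(s)$. Condition \eqref{bound} says that $s\mapsto\sum_t\kappa(s,t)\lambda(t)$ extends to a linear map $C^*(G)\to VN(G)$ of norm at most $K$. This gives the following properties.
\begin{itemize}
\item[(K1)] $\sum_t|\kappa(s,t)|^2\le K^2$ for every $s$.
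\item[(K2)] If $u$ is finitely supported, then $s\mapsto\sum_t\kappa(s,t)u(t)$ lies in $B(G)$ and has norm at most $K\|u\|_{A(G)}$.
\item[(K3)] The bound $K$ is preserved by restriction to a subgroup, by the translations $\kappa(cs,ct)$ with $c\in G$, and by averaging kernels against a mean. If $v\in B(G)$, then $v(s)\kappa(s,t)$ and $\kappa(s,t)v(t)$ are bounded kernels.
\end{itemize}

\begin{proposition}\label{discretize}
Let $G$ be a locally compact group with $G_d$ amenable. The hull $E$ of a weakly complemented ideal $I\subseteq A(G)$ splits in $G_d$.
\end{proposition}

\begin{proof}
Let $P$ be a bounded projection of $VN(G)$ onto $I^\perp$. For a compact neighbourhood $U$ of $e$ put $f_U=1_U/\|1_U\|_2$, and define
\[
\beta(s;t,t')=\lim_{U\to\{e\}}\big\langle P(\lambda(s))\lambda(t)f_U~\big|~\lambda(t')f_U\big\rangle .
\]
As $t$ ranges over a finite set, the vectors $\lambda(t)f_U$ are orthonormal once $U$ is small. Also $\|\sum a(s)\lambda(s)\|\le\|a\|_{C^*(G_d)}$. So for each $r\in G$, inequality \eqref{bound} holds with $K=\|P\|$ and with $\beta(s;tr,t'r)$ in place of $\kappa(s,t't^{-1})$. Let $m$ be a left invariant mean on $G_d$ and put
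\[
\kappa(s,t)=\int\beta(s;r,tr)\,dm(r).
\]
Then $\kappa(s,t't^{-1})=\int\beta(s;tr,t'r)\,dm(r)$, so $\kappa$ is a bounded kernel.

If $s\in E$, then $P(\lambda(s))=\lambda(s)$, and so $\beta(s;r,tr)=\delta_{s,t}$. Now let $t\notin E$. The function $g\mapsto\langle\lambda(g)\lambda(r)f_U~|~\lambda(tr)f_U\rangle$ is supported in the compact set $trUU^{-1}r^{-1}$, which misses $E$ for small $U$. This function then lies in $I$, and so $\beta(s;r,tr)=0$.
\end{proof}

\subsection{Generic Variables}

From here through Section \ref{sec:stab}, $G$ is a countable solvable equationally Noetherian group. The words ``closed'' and ``dense'', applied to subsets of $G$, refer to the Zariski topology.

Colour $\mathbb Q$ with one or two colours, each colour class being dense in the order. To each colour $n$ attach a mean $\mu_n$ that is generic on a closed set $V_n$. Write $n(i)$ for the colour of $i\in\mathbb Q$. Let $\Gamma$ be the group of functions
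\[
\prod_{i\in\mathbb Q}V_{n(i)}\longrightarrow G
\]
generated, under pointwise multiplication, by the constants and the coordinates $x_i$. We call the $x_i$ \emph{variables}. The group $\Gamma$ is solvable, hence amenable. Since its elements are functions, \emph{any substitution of variables for variables of the same colour is an endomorphism of $\Gamma$}, whether or not the substitution is injective.

A kernel $\kappa$ on $\Gamma$ is \emph{spreadable} if $\kappa(w,f)$ does not change when the variables occurring in $w$ and $f$ are renamed by an injection that preserves order and colours. For a bounded kernel $\kappa$ on $G$, define
\[
\widetilde\kappa(w,f)=\int\kappa\big(w(g),f(g)\big)\,dg\qquad(w,f\in\Gamma).
\]
Here $dg$ is the iterated mean over the finitely many variables involved, listed in increasing order of index, with $g_i$ distributed according to $\mu_{n(i)}$.

\begin{lemma}\label{local}
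\begin{itemize}
\item[i)] $\widetilde\kappa$ is a bounded spreadable kernel on $\Gamma$.
\item[ii)] If $\kappa$ is any bounded spreadable kernel on $\Gamma$ and $\kappa(w,f)\ne0$, then $f$ depends only on variables on which $w$ depends.
\end{itemize}
\end{lemma}

\begin{proof}
i) Spreadability is clear. Let $a,\xi,\eta$ be finitely supported on $\Gamma$, and push them forward to $G$ by evaluation at $g$. Evaluation is a homomorphism, so it does not increase the $C^*$-norm of $a$. By Lemma \ref{generic} ii), it is injective on the supports of $\xi$ and $\eta$ for almost every $g$, and then it preserves their $\ell^2$-norms. Apply \eqref{bound} in $G$ and integrate.

ii) Suppose that $f$ depends on $x_j$ and $w$ does not. Rename $x_j$ as $x_{j'}$, where $j'$ has the colour of $j$ and is close to $j$. As $j'$ varies we obtain infinitely many distinct $f'\in\Gamma$ with $\kappa(w,f')=\kappa(w,f)$. By (K1) this value is $0$.
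\end{proof}

\begin{proposition}\label{wap}
The diagonal $\varphi(s)=\kappa(s,s)$ of a bounded kernel on $G$ is weakly almost periodic.
\end{proposition}

\begin{proof}
Let $\mu_1,\mu_2$ be ultrafilters on $G$, and form $\Gamma$ with these two means. Below, $i$ has colour $1$ and $j$ has colour $2$. Fix variables $y_1,y_2$ of colours $1,2$. Let $H$ be the subgroup generated by all $y_1^{-1}x_i$ and $x_jy_2^{-1}$. The indicator of the coset $y_1Hy_2$ has norm $1$ in $B(\Gamma)$. By (K2), the function
\[
\Phi(w)=\lim_\alpha\sum_{f\in y_1Hy_2}\widetilde\kappa(w,f)\phi_\alpha(f)
\]
lies in $B(\Gamma)$, where $(\phi_\alpha)$ is a net on $\Gamma$ as in Section 2.1.

Suppose that $f\in y_1Hy_2$ and $\widetilde\kappa(x_ix_j,f)\ne0$. Substitute $x_i$ for every variable of colour $1$ and $x_j$ for every variable of colour $2$. By Lemma \ref{local} this does not change $f$. But it kills $H$, so $f=x_ix_j$. Since $x_ix_j$ does lie in $y_1Hy_2$, we obtain
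\[
\Phi(x_ix_j)=\widetilde\kappa(x_ix_j,x_ix_j)=
\begin{cases}
\lim_{a\to\mu_1}\lim_{b\to\mu_2}\varphi(ab)&\text{if }i<j,\\
\lim_{b\to\mu_2}\lim_{a\to\mu_1}\varphi(ab)&\text{if }i>j.
\end{cases}
\]
Let $i,j\to+\infty$ in both orders. As $\Phi$ is weakly almost periodic, the two values agree.
\end{proof}

\subsection{Alternating Words}

The next lemma takes the place of Rosenthal's averaging. It uses no complete boundedness.

\begin{lemma}\label{words}
Form $\Gamma$ with one colour and a closed set $V$ having at least two points. Let $\kappa$ be a bounded spreadable kernel on $\Gamma$ with $\kappa(x_i,x_i)=1$ for all $i$. Then there are odd integers $\ell\ge3$ and $b\in\{1,\dots,\ell\}$ with the following property.

There are distinct variables $z_t=x_{i_t}$, $1\le t\le\ell$, whose indices are in any prescribed order, and an element $h\in\Gamma$, such that
\[
\kappa(w,hz_b)\ne0,\qquad\text{where }w=z_1z_2^{-1}z_3\cdots z_{\ell-1}^{-1}z_\ell,
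\]
and such that
\begin{itemize}
\item[(a)] $h$ is a product of elements $z_tz_{t'}^{-1}$ with $t,t'\ne b$;
\item[(b)] for each odd $t\ne b$ and all $x,y\in V$, the function $h$ takes the value $xy^{-1}$ when $z_t=x$ and all other variables equal $y$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $K$ be a bound for $\kappa$ and fix an integer $k>K^2$. Partition $\mathbb Q$ into sets $J_1,\dots,J_k$, each unbounded above. Choose a variable $y_n$ with index in $J_n$. Put $d_i=x_iy_n^{-1}$ for $i\in J_n$, and let $H$ be the subgroup generated by all the $d_i$.

Consider the substitution that replaces every variable with index in $J_n$ by $y_n$, for all $n$. It kills $H$ and fixes each $y_n$, so the cosets $Hy_1,\dots,Hy_k$ are distinct. If we make the same substitution but spare $x_i$, we get a homomorphism $\rho_i:H\to\langle d_i\rangle$ that fixes $d_i$ and kills the other $d_j$. These combine to a homomorphism $\rho$ from $H$ to the abelian group $\Lambda=\bigoplus_i\langle d_i\rangle$.

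\smallskip\noindent\emph{Step 1: an $\ell^2$-estimate.}
For $\zeta\in\widehat\Lambda$, extend $\zeta\circ\rho$ by zero to a positive definite function $\psi_\zeta=\langle\pi(\cdot)\xi~|~\xi\rangle$ on $\Gamma$. Put $u_{n,\zeta}(f)=\psi_\zeta(fy_n^{-1})$. The vectors $\pi(y_n^{-1})\xi$ are orthonormal, so for all signs $\varepsilon_n$,
\[
\Big\|\sum_n\varepsilon_nu_{n,\zeta}\Big\|_{B(\Gamma)}\le\sqrt k .
\]
Let $\mathbb F$ be the free group on symbols $X_i$, $i\in\mathbb Q$. Write $W\mapsto w$ for the homomorphism $\mathbb F\to\Gamma$ with $X_i\mapsto x_i$. Let $\sigma:\mathbb F\to\Lambda$ be the homomorphism with $\sigma(X_i)=\rho(d_i)$. Define
\begin{align}
\Phi_n(W)&=\lim_\alpha\int_{\widehat\Lambda}\overline{\zeta(\sigma(W))}\sum_f\kappa(w,f)u_{n,\zeta}(f)\phi_\alpha(f)\,d\zeta\notag\\
&=\lim_\alpha\sum_{h_0\in H,\ \rho(h_0)=\sigma(W)}\kappa(w,h_0y_n)\phi_\alpha(h_0y_n).\label{Phi}
\end{align}
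Multiplication by the character $\overline{\zeta\circ\sigma}$ is an isometry of $B(\mathbb F)$. So (K2) gives
\begin{equation}\label{sqrt}
\Big\|\sum_n\varepsilon_n\Phi_n\Big\|_{B(\mathbb F)}\le K\sqrt k .
\end{equation}

Let $i\in J_n$, and suppose that $\kappa(x_i,h_0y_n)\ne0$ with $h_0\in H$. By Lemma \ref{local}, $h_0y_n$ depends only on $x_i$. Substituting $x_i$ for all variables shows that $h_0y_n=x_i$, that is, $h_0=d_i$. Hence $\Phi_n(X_i)=\kappa(x_i,x_i)=1$.

\smallskip\noindent\emph{Step 2: a nonzero mixed moment.}
Regard the $\Phi_n$ as normal functionals on the von Neumann algebra $C^*(\mathbb F)^{**}$. Let $a_n$ be the weak$^*$ limit of $X_i$ along an ultrafilter on $J_n$ that tends to $+\infty$. Then $\|a_n\|\le1$ and $\Phi_n(a_n)=1$. For $1\le n\le k+1$, let $P_n$ and $Q_n$ be the support projections of
\[
\beta_n=\sum_{n'<n}a_{n'}a_{n'}^*\qquad\text{and}\qquad\gamma_n=\sum_{n'<n}a_{n'}^*a_{n'} .
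\]
These projections increase with $n$, and $a_n=P_{n+1}a_nQ_{n+1}$. Therefore the elements
\[
v_n=(1-P_n)a_n(1-Q_n)=(P_{n+1}-P_n)a_n(Q_{n+1}-Q_n)
\]
satisfy $\|\sum_n\varepsilon_nv_n\|\le1$. Pairing with \eqref{sqrt} and averaging over the signs gives
\[
\Big|\sum_{n=1}^k\Phi_n(v_n)\Big|\le K\sqrt k<k .
\]
So $\Phi_n(v_n)\ne\Phi_n(a_n)$ for some $n$, which we now fix. The projections $1-P_n$ and $1-Q_n$ are the weak$^*$ limits of $(1-\beta_n/k)^N$ and $(1-\gamma_n/k)^N$. It follows that $\Phi_n(\beta_n^ra_n\gamma_n^{r'})\ne0$ for some $r,r'\ge0$ with $r+r'\ge1$. Put $\ell=2r+2r'+1$ and $b=2r+1$. Expanding the powers, we find that
\begin{equation}\label{moment}
\Phi_n(a_{n_1}a_{n_2}^*a_{n_3}\cdots a_{n_\ell})\ne0,\qquad\text{where } n_b=n\text{ and }n_t<n\text{ for }t\ne b.
\end{equation}

\smallskip\noindent\emph{Step 3: reading off the word.}
Multiplication is separately weak$^*$ continuous. So the value in \eqref{moment} is the iterated limit of $\Phi_n(W)$, where $W=X_{i_1}X_{i_2}^{-1}\cdots X_{i_\ell}$ and $i_t\in J_{n_t}$, and the limits may be taken in any order. We can therefore choose the $i_t$ one after another, increasing in the prescribed order and exceeding the indices of $y_1,\dots,y_k$, so that $\Phi_n(W)\ne0$. By \eqref{Phi} there is $h_0\in H$ with $\rho(h_0)=\sigma(W)$ such that $f=h_0y_n$ satisfies $\kappa(w,f)\ne0$.

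By Lemma \ref{local}, $f$ depends only on $z_1,\dots,z_\ell$, and among these only $z_b$ has its index in $J_n$. Substitute $z_b$ for every variable with index in $J_n$, keep the other $z_t$, and substitute $z_2$ for all remaining variables. This does not change $f$. It turns $y_n$ into $z_b$, and it turns each $d_i$ into $e$ or into some $z_tz_{t'}^{-1}$ with $t,t'\ne b$. Hence $f=hz_b$, with $h$ as in (a).

Finally, let $t\ne b$ be odd. Then $\rho_{i_t}(h_0)=d_{i_t}$. So when $z_t=x$ and all other variables equal $y$, the function $h_0$ takes the value $xy^{-1}$. At such a point $y_n=z_b$, so $h$ takes the same value. This is (b).
\end{proof}

\section{Split Sets and the Coset Ring}\label{sec:coset}

Fix a split set $E\subseteq G$, with kernel $\kappa_0$.

\subsection{The Space of Translates}

For $g\in G$ define $\iota(g)\in\{0,1\}^G$ by $\iota(g)(a)=1_E(ag)$. Let $X$ be the closure of $\iota(G)$ in the product topology. For $F\subseteq G$, let $[F]$ be the closure of $\iota(F)$ in $X$. Evaluation at $e$ shows that $[E]$ and $[G\setminus E]$ are disjoint. The group $G$ acts on $X$ by the homeomorphisms $(g\cdot p)(a)=p(ag)$, and $g\cdot\iota(g')=\iota(gg')$. We write $G_p$ for the stabilizer of $p$.

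By Proposition \ref{wap}, $1_E$ is weakly almost periodic. So $X$ is weakly compact in $\ell^\infty(G)$, and its product topology coincides with its weak topology. By Mazur's theorem $X$ is norm separable. Since its points are at mutual distance $1$, it is countable.

Every point $p$ of the countable compact space $X$ has an ordinal Cantor--Bendixson rank $\rk p$. The rank is $G$-invariant, and $p$ has a neighbourhood in which all other points have smaller rank. For nonempty $F\subseteq G$, compactness shows that the rank attains a maximum on $[F]$, and does so at finitely many points. We denote this maximum by $\rk F$, and we give the empty set rank $-1$.

\begin{lemma}\label{fixed}
Let $p\in X$, and let $C$ be a right coset of $G_p$ with $p\in[C]$. Then every other point of $[C]$ has rank less than $\rk p$.
\end{lemma}

\begin{proof}
Let $m$ be a right invariant mean on $G_p$. For $a\in G$, the formula $L_a(q)=\int q(as)\,dm(s)$ defines a bounded linear functional on $\ell^\infty(G)$. So $L_a$ is continuous on $X$, and it is $G_p$-invariant. As $\iota(C)$ is a $G_p$-orbit, $L_a$ is constant on $[C]$, with value $L_a(p)=p(a)\in\{0,1\}$.

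Thus for $q\in[C]$ and each $a$, we have $(s\cdot q)(a)=p(a)$ for almost every $s\in G_p$. So every neighbourhood of $p$ contains a point $s\cdot q$. If $q\ne p$, then $s\cdot q\ne p$, and hence $\rk q=\rk(s\cdot q)<\rk p$ for a suitable $s$.
\end{proof}

\subsection{Stabilizers}\label{sec:stab}

Call a set $F$ \emph{admissible} if $F=R\cap E'$, where $R\in\mathcal R(G)$ and $E'$ is either $E$ or $G\setminus E$. Fix a nonempty admissible set $F$, and let $Y$ be the finite set of points of maximal rank in $[F]$. Fix also an ultrafilter $\mu$ containing $F$ whose limit $p=\lim_{g\to\mu}\iota(g)$ lies in $Y$.

\begin{proposition}\label{stab}
The ultrafilter $\mu$ contains a right coset of $G_p$.
\end{proposition}

We first give a criterion for this conclusion. Note that
\begin{equation}\label{top}
a^{-1}F\in\mu\quad\Longrightarrow\quad a\cdot p\in Y,
\end{equation}
because in that case $a\cdot p$ lies in $[F]$ and has the same rank as $p$.

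\begin{lemma}\label{criterion}
Let $S\le G_p$ be a subgroup such that each point of $Y$ either is fixed by $S$ or has an infinite $S$-orbit. Let $m$ be a two-sided invariant mean on $S$, and put
\[
\nu(B)=\int\mu(s^{-1}B)\,dm(s)\qquad(B\subseteq G).
\]
Let $h(g_1,\dots,g_r)$ be a product of factors $g_tg_{t'}^{-1}$. Suppose that
\begin{itemize}
\item[i)] $g_r^{-1}h(g)$ does not depend on $g_r$, as long as $g_1,\dots,g_r$ lie in a fixed set of full $\nu$-measure;
\item[ii)] for some $s\in S$, the set $\{(g,g')\in G^r\times G~|~s\,h(g)g'\in F\}$ has positive measure for the iterated mean of $\nu$.
\end{itemize}
Then $\mu$ contains a right coset of $G_p$.
\end{lemma}

\begin{proof}
The mean $\nu$ is invariant under left translation by $S$. If $\nu(a^{-1}F)>0$, then $(as')^{-1}F\in\mu$ for some $s'\in S$, and so $a\cdot p=as'\cdot p\in Y$ by \eqref{top}. Since $Y$ is finite, ii) yields $q\in Y$ such that
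\[
\Omega=\{g\in G^r~|~h(g)\cdot p=s^{-1}\cdot q\}
\]
has positive measure. Fix $g_1,\dots,g_{r-1}$, in the set of full measure from i), so that the corresponding section of $\Omega$ has positive measure. By i), there is then $p'\in X$ such that
\[
D=\{x\in G~|~x\cdot p'=s^{-1}\cdot q\}
\]
satisfies $\nu(D)>0$.

The translates $s'D$, $s'\in S$, all have the same measure, and they are disjoint for distinct points $s's^{-1}\cdot q$. So the $S$-orbit of $q$ is finite, and therefore $S$ fixes $q$. It follows that $D$ is a right coset of $G_q$ and is invariant under left translation by $S$. Hence $\mu(D)=\nu(D)$, and both equal $1$.

It remains to see that $q=p$. As $\nu(D)=1$, we can pick $g\in\Omega\cap D^r$. Each $g_tg_{t'}^{-1}$ lies in $G_q$, so $h(g)\in G_q$. Since $h(g)\cdot p=q$, we get $p=q$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{stab}]
By Lemma \ref{generic}, $\mu$ is generic on a closed set $V$. If $V$ is a point, then $\mu$ is principal and there is nothing to prove. So assume that $V$ has at least two points, and form $\Gamma$ with one colour and the mean $\mu$.

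\smallskip\noindent\textbf{Case 1: $F=R\setminus E$.}
By Theorem \ref{Host} and (K3), the kernel $\kappa(s,t)=1_R(s)(\delta_{s,t}-\kappa_0(s,t))$ is bounded. Its diagonal is $1_F$, and it vanishes when $s\notin F$. Apply Lemma \ref{words} to $\widetilde\kappa$, giving $z_\ell$ the largest index and $z_1$ the second largest. Since $\widetilde\kappa(w,\cdot)\ne0$, we have $w(g)\in F$ on a set of positive measure. Now Lemma \ref{criterion} applies, with $S=\{e\}$ and with $z_1z_2^{-1}\cdots z_{\ell-2}z_{\ell-1}^{-1}$ in the role of $h$.

\smallskip\noindent\textbf{Case 2: $F=R\cap E$.}
The kernel $\kappa(s,t)=\kappa_0(s,t)1_R(t)$ is bounded. Its diagonal is $1_F$, and it vanishes when $t\notin F$. This time Lemma \ref{words} tells us that $hz_b$ takes values in $F$, but $h$ need not satisfy condition i) of Lemma \ref{criterion}. We shall apply Lemma \ref{words} twice. The first application shows that $G_p$ is large, and the second uses this to control $h$.

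\smallskip\noindent\emph{Step 1: a large subgroup of $G_p$.}
Write $R$ as a Boolean combination of left cosets of subgroups $L_1,\dots,L_N$. For each $j$, either $\mu$ contains a left coset $c_jL_j$, or it contains no left coset of $L_j$. Let $M$ be the intersection of the groups $c_jL_jc_j^{-1}$ over the $j$ of the first kind (with $M=G$ if there are none). Then $\mu$ contains a right coset of $M$. Moreover, left translation of $\mu$ by an element of $M$ does not change which left cosets of the $L_j$ it contains. Hence $s^{-1}R\in\mu$ for $s\in M$. For $s\in G_p$ we have $(s\cdot p)(e)=p(e)=1$, that is, $s^{-1}E\in\mu$. Putting $S_1=M\cap G_p$, we obtain
\begin{equation}\label{invF}
s^{-1}F\in\mu\qquad(s\in S_1).
\end{equation}

Apply Lemma \ref{words} to $\widetilde\kappa$, giving $z_b$ the largest index. Because the iterated mean is an ultrafilter, we get $h(g)^{-1}F\in\mu$ for almost every $g\in V^{\ell-1}$. By \eqref{top} and the finiteness of $Y$, the point $h(g)\cdot p$ is almost everywhere constant. By (a), $h(g)\in M$ almost everywhere. So $h(g)$ lies almost everywhere in a single left coset $c\,S_1$.

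By Lemma \ref{generic} ii), $h$ maps all of $V^{\ell-1}$ into $c\,\overline{S_1}$. Since $h=e$ when all variables are equal, this coset is $\overline{S_1}$. Property (b) now gives
\[
VV^{-1}\subseteq\overline{S_1}.
\]

Choose a finite index subgroup $S\le S_1$ whose closure is minimal. Passing to a further finite index subgroup, we may assume that each point of $Y$ either is fixed by $S$ or has an infinite $S$-orbit. Every finite index subgroup of $S$ is dense in $\overline S$. Also $\overline S$ has finite index in $\overline{S_1}$, so finitely many right cosets of $\overline S$ cover $V$. One of them, say $V'$, belongs to $\mu$. As $V'$ is closed, $V\subseteq V'$. Thus $V'=\overline S\,c_0$ for a fixed $c_0\in V$.

\smallskip\noindent\emph{Step 2: an invariant kernel.}
Define $m$ and $\nu$ from $S$ as in Lemma \ref{criterion}. By \eqref{invF}, $\nu(s^{-1}F)=1$ for all $s\in S$.

We claim that $\nu$ is generic on $V'$. Clearly $\nu(V')=1$. Let $Z$ be a proper closed subset of $V'$. If $s\in S$ and $s^{-1}Z\in\mu$, then $V\subseteq s^{-1}Z$, and so $s\in Zc_0^{-1}$. This is a proper closed subset of $\overline S$, which is $m$-null by Lemma \ref{generic} iii). Hence $\nu(Z)=0$.

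Now form the group $\Gamma$ and the kernel $\widetilde\kappa$ afresh, from $\nu$ and $V'$, and put
\[
\kappa'(w,f)=\int\widetilde\kappa(sw,sf)\,dm(s).
\]
This kernel is bounded and spreadable, and $\kappa'(x_i,x_i)=\int\nu(s^{-1}F)\,dm(s)=1$. It has two invariance properties. For $s\in S$, right invariance of $m$ gives $\kappa'(sw,sf)=\kappa'(w,f)$. Left invariance of $\nu$ shows that $\kappa'$ is unchanged when the substitution $x_i\mapsto sx_i$, for a single $i$, is applied to both arguments. This substitution is an automorphism of $\Gamma$, because $sV'=V'$.

\smallskip\noindent\emph{Step 3: controlling $h$.}
Apply Lemma \ref{words} to $\kappa'$, obtaining new $\ell$ and $b$. Put $j=1$ if $b\ne1$, and $j=3$ if $b=1$. Give $z_b$ the largest index and $z_j$ the second largest. We obtain $w=z_1z_2^{-1}\cdots z_\ell$ and $f=hz_b$ with $\kappa'(w,f)\ne0$. We claim that $z_j^{-1}h$ does not depend on $z_j$.

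For $s\in S$ let $\theta_s$ be the substitution $z_1\mapsto sz_1$. Since $\theta_sw=sw$, the two invariance properties give
\[
\kappa'(w,s^{-1}\theta_sf)=\kappa'(\theta_sw,\theta_sf)=\kappa'(w,f)\ne0 .
\]
The maps $f\mapsto s^{-1}\theta_sf$ form a right action of $S$ on $\Gamma$, and by (K1) the orbit of $f$ is finite. So the identity
\begin{equation}\label{peel}
f(sg_1,g_2,\dots,g_\ell)=s\,f(g_1,g_2,\dots,g_\ell)\qquad(g_1,\dots,g_\ell\in V')
\end{equation}
holds for all $s$ in a finite index subgroup of $S$. Here $g_t$ denotes the value of $z_t$. The identity is a closed condition on $s$, so it holds for all $s\in\overline S$. As $\overline S$ acts transitively on $V'$, the element $z_1^{-1}f$ does not depend on $z_1$. If $b\ne1$, this proves the claim.

If $b=1$, then $f=hz_1$ with $h$ independent of $z_1$, and \eqref{peel} says that the values of $h$ commute with $\overline S$. By (b), these values include all of $V'V'^{-1}=\overline S$. So $\overline S$ is abelian, and (a) allows us to write $h=\prod_{t\ne1}(z_tc_0^{-1})^{e_t}$ with integers $e_t$. Taking $t=3$ and $y=c_0$ in (b) gives $(z_3c_0^{-1})^{e_3}=z_3c_0^{-1}$. The factors commute, so $z_3^{-1}h$ does not depend on $z_3$. The claim is proved.

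Thus $h$, with its variables listed in increasing order of index, satisfies condition i) of Lemma \ref{criterion}. Since $\kappa'(w,f)\ne0$, we have $\widetilde\kappa(sw,shz_b)\ne0$ for some $s\in S$. As $\kappa(\cdot,t)=0$ for $t\notin F$, this gives condition ii). Lemma \ref{criterion} completes the proof.
\end{proof}

\subsection{Proofs of the Main Theorems}

We now drop the standing assumption that $G$ is countable and solvable.

\begin{theorem}\label{split}
Every split subset $E$ of a virtually solvable equationally Noetherian group $G$ belongs to $\mathcal R(G)$.
\end{theorem}

\begin{proof}
Suppose first that $G$ is countable and solvable. We show by induction on $\rk F$ that every admissible set $F=R\cap E'$ lies in $\mathcal R(G)$. The case $F=E$ is the assertion.

Let $F$ be nonempty, and let $Y$ be the set of points of maximal rank in $[F]$. The ultrafilters that contain $F$ and have limit in $Y$ form a compact subset of $\beta G$. By Proposition \ref{stab} and compactness, there are points $p_1,\dots,p_N\in Y$ and right cosets $C_j$ of $G_{p_j}$, with $p_j\in[C_j]$, such that each of these ultrafilters contains some $C_j$.

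It follows that the admissible set $F_0=F\setminus\bigcup_jC_j$ satisfies $[F_0]\cap Y=\emptyset$. So $\rk F_0<\rk F$, and $F_0\in\mathcal R(G)$ by induction. Each $C_j\setminus E'$ is admissible too. Since $p_j\in[E']$, we have $p_j\notin[C_j\setminus E']$, and Lemma \ref{fixed} gives $\rk(C_j\setminus E')<\rk p_j=\rk F$. Hence $C_j\setminus E'\in\mathcal R(G)$, and therefore $C_j\cap E'\in\mathcal R(G)$. Consequently
\[
F=F_0\cup\bigcup_j\,(R\cap C_j\cap E')\in\mathcal R(G).
\]

Next let $G$ be solvable, of any cardinality. If $1_E\notin B(G)$, there are finitely supported functions $a_n$ with $\|a_n\|_{C^*(G)}\le1$ and $|\sum_{s\in E}a_n(s)|\to\infty$. Their supports lie in a countable subgroup $G_1$, and $C^*(G_1)$ embeds isometrically in $C^*(G)$. So $1_{E\cap G_1}\notin B(G_1)$. But $E\cap G_1$ splits in $G_1$ by (K3), which contradicts the countable case. Hence $1_E\in B(G)$, and $E\in\mathcal R(G)$ by Theorem \ref{Host}.

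Finally, let $G_0$ be a solvable subgroup of finite index in $G$. By (K3), each set $c^{-1}E\cap G_0$ splits in $G_0$, so it lies in $\mathcal R(G_0)$. The set $E$ is a finite union of translates of such sets.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Both $G_d$ and $G$ are amenable. If $I$ is weakly complemented, its hull $E$ splits in $G_d$ by Proposition \ref{discretize}. So $E\in\mathcal R_c(G)$ by Theorem \ref{split}, and $I=I(E)$ by Theorem \ref{FKLS}. Thus i) implies ii).

The implication ii) $\Rightarrow$ iii) is part of Theorem \ref{FKLS}. If $(u_\alpha)$ is a bounded approximate identity for $I$, then $T\mapsto T-w^*\text{-}\lim_\alpha u_\alpha\cdot T$ is a completely bounded $A(G)$-module projection of $VN(G)$ onto $I^\perp$. So iii) implies iv), and iv) clearly implies i).

If $G$ is discrete and ii) holds, then $1_E\in B(G)$, and multiplication by $1-1_E$ is a completely bounded module projection of $A(G)$ onto $I$.
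\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
By the Tits alternative \cite{Tits}, $G$ either is virtually solvable or contains a noncommutative free group. In the first case $G$ is amenable, and ii) and iii) hold by Theorem \ref{thmA}.

In the second case $G$ is not amenable, and \cite{BFZ} provides a set $E\subseteq G$ for which $I(E)$ is complemented but not completely complemented. Then $E\notin\mathcal R(G)$, since otherwise multiplication by $1-1_E$ would be a completely bounded projection onto $I(E)$. So ii) and iii) both fail.
\end{proof}

\noindent\textbf{Remarks:}
\begin{itemize}
\item[1)] For nondiscrete $G$, Theorem \ref{thmA} classifies the weakly complemented ideals and gives a necessary condition for complementation. It does not say which sets in $\mathcal R_c(G)$ give complemented ideals, and the completely bounded projection it produces acts on $VN(G)$ rather than on $A(G)$.
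\item[2)] Both hypotheses on $G$ are used. The chain condition attaches a closed set to each ultrafilter, and so makes the identification of variables legitimate. Solvability ensures that the group $\Gamma$ of word maps is amenable, and not only $G$ itself. In particular, our argument does not apply to $SU(2)$, nor to nonlinear solvable Lie groups such as the reduced Heisenberg group. We do not know whether the conclusion of Theorem \ref{thmA} holds for these two groups.
\end{itemize}

\end{document}
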